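\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{\mathbb P}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\nb}{\bar\nu}

\begin{document}

\title{{\bf Uniform lower tail asymptotics for directed last passage\\
site percolation with geometric random variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the probability that the last passage time across an $M\times N$
rectangle of geometric weights is at most $n$, up to a factor
$\exp O(\min(M,N,n)^{-2/3})$. The implied constant is absolute, the exponent
$2/3$ is optimal, and there is no restriction on the size of the deviation, the
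aspect ratio or the parameter of the weights. We also show that the large
deviation rate function bounds the lower tail at every finite size, with no
prefactor. For a square this gives the bound $e^{-x^3/12}$ in the Tracy--Widom
scaling, for all values of the parameters.
\end{abstract}

\section{Introduction}

The model of this paper was solved by Johansson in \cite{J}. Let $0<t<1$, and
give the sites $(i,j)$ of the positive quadrant independent weights with
\[
\Prob(w(i,j)=k)=(1-t^2)t^{2k},\qquad k=0,1,2,\dots.
\]
The last passage time $G(M,N)$ is the largest total weight of an up/right path
from $(1,1)$ to $(M,N)$. By symmetry we may assume $M\ge N\ge1$. Set
\begin{equation}\label{e-mus}
\mu=\frac{(M+N)t^2+2t\sqrt{MN}}{1-t^2},\qquad
s=\frac{t^{1/3}(\sqrt M+t\sqrt N)^{2/3}(\sqrt N+t\sqrt M)^{2/3}}
{(MN)^{1/6}(1-t^2)},
\end{equation}
and for an integer $n$ write
\[
P=\Prob(G(M,N)\le n),\qquad x=\frac{\mu-n}{s}.
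\]
Johansson showed that $P-F(-x)\to0$ as $N\to\infty$ with $t$ and the aspect
ratio fixed, where $F$ is the GUE Tracy--Widom distribution \cite{TW}. It is
known \cite{DIK,BBD} that
\begin{equation}\label{e-Ftail}
\log F(-x)=-\frac{x^3}{12}-\frac18\log x+c_F+\frac{3+o(1)}{64x^3},\qquad
c_F=\zeta'(-1)+\frac{\log2}{24},
\end{equation}
as $x\to\infty$. Baik, Deift, McLaughlin, Miller and Zhou \cite{BDMMZ} proved
that
\begin{equation}\label{e-old}
\log P=-\frac{x^3}{12}+O(x^4N^{-2/3})+O(\log x),\qquad
x_0\le x\le\delta N^{2/3},
\end{equation}
for fixed $t$, bounded $M/N$ and large $N$, with $x_0$ large and $\delta$ small.

Later work treats the various regimes separately. Byun, Charlier, Moreillon and
Simm \cite{BCMS} expanded $\log P$ through the constant term, with error
$O(N^{-1}\log N)$, in the large deviation regime. They fix $t$ and $n/N$, and
assume that $M-N$ is fixed or that $M=\gamma N+O(1)$ with $\gamma>1$ fixed. The
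leading term is the rate function of a Jacobi ensemble, for which see also
\cite{RKP,WZ}. Corwin and Hegde \cite{CH} proved a bound $e^{-cx^{3/2}}$ for
$M=N$ which is uniform in $t$, and suggested that the exponent can be raised to
$3$. For exponential weights (the limit $t\to1$) the exponent $3$ is due to
Ledoux and Rider \cite{LR}, and the constant $1/12$ was obtained in \cite{BBBK}
for bounded $M/N$ and $x$ up to a small power of $N$. Finer asymptotics of this
limit with $M-N$ fixed are in \cite{DIK,LMC}. The analogue of \eqref{e-old} for
random permutations is in \cite{LMR}. For bounded $x$, the rate of convergence
$N^{-2/3}$ was proved by Johnstone \cite{Jo} for Jacobi ensembles with
proportional parameters.

The goal of this paper is one formula which holds in all of these regimes and
between them. Let $n\ge1$ and put
\begin{gather*}
N_*=\min(N,n),\qquad m=M+N,\qquad b=M-N,\qquad L=M+N+n,\\
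A=MN,\qquad B=(M+n)(N+n)=A+nL.
\end{gather*}
There is a unique $\omega>1$ such that
\begin{equation}\label{e-omega}
t^2=\frac{\ell^2-b^2\omega^2}{\omega^2(\ell^2-b^2)},\qquad
\text{where }\ell=L\omega-n
\end{equation}
(see Proposition \ref{prop-X0}); for $M=N$ it is $\omega=1/t$. Set
\begin{equation}\label{e-y}
y=A-\frac{nL(\omega-1)^2}{4\omega},\qquad X_0=\frac{ny}{\ell},\qquad
Q=\ell^3-b^2(L\omega^3-n).
\end{equation}
The lower tail $n<\mu$ corresponds to $0<y<A$. With
$\Lambda(c,v)=c\log(1-v/c)$, the rate function $I>0$ is given by
\begin{equation}\label{e-I}
\begin{split}
2I={}&\Lambda\bigl(N(M+n),X_0+y\bigr)+\Lambda\bigl(M(N+n),X_0+y\bigr)\\
&-\Lambda\bigl(N(N+n),X_0\bigr)-\Lambda\bigl(M(M+n),X_0\bigr)
-\Lambda(A,y)-\Lambda(B,y).
\end{split}
\end{equation}
Unless we say otherwise, the constants in $O(\cdot)$, $\lesssim$, $\asymp$ and
the constants $c,C$ are \emph{absolute}: they depend on none of $M,N,n,t$.

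\begin{thm}\label{mainthm}
Let $M\ge N\ge1$, $n\ge1$ and $0<t<1$. If $n<\mu$, set
\[
\xi=(12I)^{1/3},\qquad
\cB=\Bigl(\frac{24\,I\,A^2B^2\ell^3}{n^2L^2y^3Q}\Bigr)^{1/24}.
\]
Then
\begin{equation}\label{e-main}
\log P=\log F(-\xi)+\log\cB
+O\Bigl(\frac{1}{N_*^{2/3}(1+\xi)^2}+\frac1{N_*^2}\Bigr).
\end{equation}
If $n\ge\mu$, then $\log P=\log F(-x)+O(N_*^{-2/3})$.
\end{thm}

The next result has an error which tends to zero whenever $I\to\infty$, even if
$N$ or $n$ stays bounded. Let $\Upsilon(j)=j^{-j^2/2}\prod_{i=0}^{j-1}i!$ and
\begin{equation}\label{e-J}
\kappa=\frac{\Upsilon(M)\Upsilon(N)\Upsilon(n)\Upsilon(L)}
{\Upsilon(m)\Upsilon(M+n)\Upsilon(N+n)},\qquad
J=\frac1{24}\log\frac{4A^4\ell^3}{m^2y^3Q}.
\end{equation}
The Barnes expansion
$\log\Upsilon(j)=-\frac34j^2+\frac j2\log2\pi-\frac1{12}\log j+\zeta'(-1)+O(j^{-2})$
gives
\begin{equation}\label{e-kappa}
\log\kappa=\zeta'(-1)+\frac1{12}\log\frac{mB}{AnL}+O(N_*^{-2}),\qquad
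\kappa\asymp N_*^{-1/12}.
\end{equation}

\begin{thm}\label{thm2}
Let $M\ge N\ge1$, $0<t<1$ and $1\le n<\mu$. Then
\begin{equation}\label{e-two}
\kappa e^{-I}\le P\le e^{-I}.
\end{equation}
If $I\ge1$, then
\begin{equation}\label{e-main2}
\log P=-I+J+\log\kappa+O(1/I).
\end{equation}
\end{thm}

In the setting of \cite{BCMS} the error in \eqref{e-main2} is $O(N^{-2})$. The
formula is also uniform as $M/N\to1$, which was anticipated in Remark 1 of that
paper. In terms of $x$ we obtain the following.

\begin{cor}[Moderate deviations]\label{cor-mod}
There is an absolute constant $\delta>0$ such that for $n\ge1$ and
$-\infty<x\le\delta N_*^{2/3}$,
\[
\log P=\log F(-x)+O\bigl(\max(1,x)^4N_*^{-2/3}\bigr).
\]
In particular, for $1\le x\le\delta N_*^{2/3}$,
\[
\log P=-\frac{x^3}{12}-\frac18\log x+c_F+O(x^4N_*^{-2/3})+O(x^{-3}).
\]
\end{cor}

\begin{cor}[Tail bounds]\label{cor-tail}
For all $M\ge N\ge1$, $0<t<1$ and real $x\ge0$,
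\begin{align}
\Prob\bigl(G(N,N)\le\mu-xs\bigr)&\le e^{-x^3/12},\label{e-square}\\
\Prob\bigl(G(M,N)\le\mu-xs\bigr)&\le e^{-c\min(x^3,\,x^2N^{2/3})},\label{e-rect}
\end{align}
where in \eqref{e-square} $\mu$ and $s$ are taken with $M=N$.
\end{cor}

Thus the cubic exponent suggested in \cite{CH} holds, with the sharp constant.

\begin{rem}
The orders $N_*^{-2/3}$ and $1/I$ cannot be improved. For the first, take
$\mu=n$ and let $M=N\to\infty$. Then $P$ tends to the distribution function of
the Poissonized longest increasing subsequence, whose value at this point is
$F(0)-\frac1{10}F''(0)(n/2)^{-2/3}+o(n^{-2/3})$ by \cite{BJ,Bo}, and
$F''(0)\ne0$. For the second, let $N_*\to\infty$ with $\xi$ fixed and large, and
compare \eqref{e-main}, \eqref{e-main2} and \eqref{e-Ftail}.
\end{rem}

\begin{rem}
Since the constants are absolute, we may let $t\to1$. Both corollaries therefore
hold for exponential weights of mean one and all $M\ge N$, with $N_*=N$,
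$\mu=(\sqrt M+\sqrt N)^2$ and $s=(MN)^{-1/6}(\sqrt M+\sqrt N)^{4/3}$. We do not
treat the relative error of $1-P$ in the upper tail.
\end{rem}

The proof of \eqref{e-old} rests on a Riemann--Hilbert problem. We use instead
the Painlev\'e VI equation which $P$ satisfies as a function of $t$. Dropping the
second derivative from such an equation is a familiar formal way to find the
leading order. The point here is that after a Legendre transform the equation
becomes a two-point boundary value problem with a maximum principle. The
classical method of barriers then controls the error. The estimates are uniform
because, in the variable $\omega-1$, the coefficients are built from polynomials
with nonnegative coefficients. As in \cite{DIK,BBD}, the constant term is found
by integrating from a degenerate value of a parameter, here $t=1$.

The paper is arranged as follows. Section \ref{sec-setup} contains the
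differential equation. In Section \ref{sec-X0} we study its leading order
solution $X_0$. In Section \ref{sec-D} we derive the boundary value problem for
the correction $D$ and prove \eqref{e-two}. The barrier arguments are in Section
\ref{sec-ode}, and the proofs are completed in Section \ref{sec-proof}.

\section{Basic relations and formulae}\label{sec-setup}

Fix $M\ge N\ge1$ and $n\ge1$, and let $t$ vary. We use the variables
\[
q=t^2,\qquad z=\frac q{1-q},\qquad \tau=\log q,\qquad
\frac d{d\tau}=z(1+z)\frac d{dz},
\]
and we regard $P$ as a function of $z\in(0,\infty)$. Define
\[
\sigma=-\frac{d}{d\tau}\log P,\qquad Y=\sigma'(z),\qquad X=zY-\sigma.
\]
We need two formulae for $P$. The first is the definition,
\begin{equation}\label{e-sum}
P=(1-q)^A\sum_{w:\,G(M,N)\le n}q^{|w|},\qquad |w|=\sum_{i\le M,\,j\le N}w(i,j).
\end{equation}
The map $w\mapsto(G(i,j))$ is a bijection from the arrays in this sum to the
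plane partitions in an $M\times N\times n$ box. By MacMahon's formula their
number is $\kappa e^{S}$, where
\begin{equation}\label{e-S}
2S=\sum_{j=M,N,n,L}j^2\log j-\sum_{j=m,M+n,N+n}j^2\log j.
\end{equation}
The second is the duality with the Jacobi unitary ensemble (\cite{BCMS}, Section
2; see also \cite{FW}):
\begin{equation}\label{e-jue}
P=\frac1Z\int_{q\le x_1<\dots<x_N\le1}\ \prod_{i<j}(x_j-x_i)^2
\prod_{i=1}^Nx_i^n(1-x_i)^b\,dx_i,
\end{equation}
where $Z$ is the value of the integral at $q=0$.

\begin{lem}\label{lem-ode}
Let $T=L^2-n^2-b^2=4A+2mn$. Then
\begin{equation}\label{e-ode}
\bigl(z(1+z)\sigma''\bigr)^2=H(X,Y):=n^2Y^2+b^2X^2-TXY+4XY(X+Y).
\end{equation}
\end{lem}

\begin{proof}
The gap probability \eqref{e-jue} satisfies the $\sigma$-form of Painlev\'e VI
\cite{HS,FW}. We use the statement in \cite{CZ}, Theorem 1, which extends to
$b=0$ by continuity in $b$: the function
$\Sigma(q)=q(q-1)\frac d{dq}\log P-\frac14L^2q+\frac18(L^2+b^2-n^2)$ satisfies
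\begin{multline*}
\Sigma'\bigl(q(1-q)\Sigma''\bigr)^2
+\Bigl(2\Sigma'(q\Sigma'-\Sigma)-\Sigma'^2-\tfrac{L^2(b^2-n^2)}{16}\Bigr)^2\\
=\Bigl(\Sigma'+\tfrac{L^2}4\Bigr)^2\Bigl(\Sigma'+\tfrac{(b+n)^2}4\Bigr)
\Bigl(\Sigma'+\tfrac{(b-n)^2}4\Bigr).
\end{multline*}
Here $\Sigma'=X+Y-L^2/4$ and $q(1-q)\Sigma''=z(1+z)\sigma''$. The second square
on the left is that of $\Sigma'(X-Y)-\frac14(b^2-n^2)(X+Y)$. Move it to the right
and divide by the nonzero rational function $\Sigma'$. The right side becomes
\[
4XY\Sigma'+\tfrac12(b^2-n^2)(X^2-Y^2)+\tfrac12(b^2+n^2)(X+Y)^2=H(X,Y).
\qedhere
\]
\end{proof}

\begin{lem}\label{lem-apriori}
The function $\sigma$ is rational, and $\sigma\ge0$, $X\ge0$, $0\le Y<A$ for
$z>0$. As $z\to0$, $\sigma$ is asymptotic to a positive multiple of $z^{n+1}$. As
$z\to\infty$, $Y\to A$ and $X\to nA/m$.
\end{lem}

\begin{proof}
By \eqref{e-jue}, $P$ decreases in $q$, so $\sigma\ge0$. The density in
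\eqref{e-jue} is log-concave in the coordinates $\log x_i$, and also in the
coordinates $\log(1-x_i)$. Marginals of log-concave functions are log-concave
\cite{Pr}. Hence $\log P$ is concave in $\log q$ and in $\log(1-q)$. This says
that $\sigma$ and $\sigma/z$ are nondecreasing in $z$, that is, $Y\ge0$ and
$X\ge0$.

The polynomial $1-P$ satisfies $q^{n+1}\le1-P\le\Prob(|w|>n)$, so it vanishes to
order exactly $n+1$ at $q=0$. This gives the behavior as $z\to0$.

By \eqref{e-sum}, $\sigma=Az-p(q)$, where $p$ is the mean of $|w|$ given
$G(M,N)\le n$. The function $p$ is rational and has no pole at $q=1$, and
$qp'>0$ is the conditional variance. Thus $Y=A-(1-q)^2p'<A$ and
$X=p-q(1-q)p'$. As $q\to1$ we get $Y\to A$ and $dY/d\tau\to0$. Then \eqref{e-ode}
gives $0=H(p(1),A)=(nA-mp(1))^2$.
\end{proof}

\section{The $X_0$-function}\label{sec-X0}

By \eqref{e-y}, $\omega\mapsto y$ is a decreasing bijection from $[1,\infty)$ to
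$(-\infty,A]$. We regard $X_0$, and for $0<y<A$ also $I$ and $J$, as functions of
$y$. Primes on functions of $y$ denote $d/dy$. Put
\[
u=\omega-1,\quad r=\frac n\ell,\quad \alpha_\pm=\ell\pm b\omega,\quad
\beta_\pm=\ell\pm b,\quad \Pi=\alpha_+\alpha_-\beta_+\beta_-.
\]
The following are polynomials in $u$ with nonnegative coefficients:
\begin{equation}\label{e-pos}
\begin{gathered}
\ell=m\omega+nu,\qquad \alpha_-=2N\omega+nu,\qquad \alpha_+=2M\omega+nu,\\
\beta_-=2N+Lu,\qquad \beta_+=2M+Lu,\\
Q=4A(L\omega^3-n)+nLu^2\bigl(3m+(2m+n)u\bigr).
\end{gathered}
\end{equation}
Define
\begin{gather*}
z_0=X_0',\qquad z_c=z_0(0),\qquad \tau_0=\log\frac{z_0}{1+z_0},\qquad
\sigma_0=yz_0-X_0=y^2r',\\
R=4y\sqrt{(A-y)(B-y)}=\frac{nL(\omega^2-1)}{\omega}\,y,\qquad
D_1=\frac1{R\,\tau_0'^2}.
\end{gather*}
As a function of $z$, $\mu$ equals $\mu(z)=mz+2\sqrt{Az(1+z)}$.

\begin{prop}\label{prop-X0}
\begin{itemize}
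\item[(a)] $H(X_0-D,y)=D\bigl(R+(b^2+4y)D\bigr)$ for all real $D$.
\item[(b)] $z_0$ is an increasing bijection from $(-\infty,A)$ to $(0,\infty)$,
and
\begin{equation}\label{e-z0}
\begin{gathered}
z_0=\frac{\alpha_+\alpha_-}{\ell^2(\omega^2-1)},\qquad
1+z_0=\frac{\omega^2\beta_+\beta_-}{\ell^2(\omega^2-1)},\\
r'=\frac{4\omega^2}{\ell^2(\omega^2-1)},\qquad
\tau_0'=\frac{2\ell Q}{\Pi\sqrt{(A-y)(B-y)}}.
\end{gathered}
\end{equation}
Equation \eqref{e-omega} says that $z_0(y)=z$. Moreover $\mu(z_c)=n$, so that
$n<\mu$ if and only if $y>0$.
\item[(c)] $I(0)=0$ and $I'=\sigma_0\tau_0'$. As $t\to1$, $Pe^I\to\kappa$.
\item[(d)] $J(A)=0$ and $0<-J'=D_1\tau_0'\le1/(8y)$ for $0<y<A$. Also
\begin{equation}\label{e-Pi}
\Pi=\ell Q-4b^2\omega^2y.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The definition of $y$ can be written as $4\omega y=\ell(L-n\omega)-b^2\omega$.
Since $1+r=L\omega/\ell$, this gives
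\begin{equation}\label{e-curve}
4(X_0+y)=4y(1+r)=T-n\ell-b^2r,\qquad 4X_0=\frac{nL}\omega-n^2-b^2r.
\end{equation}
Multiplying the first relation by $ry^2$ gives $H(X_0,y)=0$. It also gives
$-H_X(X_0,y)=y(2n\ell-T+4y)=R$. As $H$ is quadratic in $X$ with leading
coefficient $b^2+4y$, (a) follows.

We have $dy/d\omega=-nL(\omega^2-1)/(4\omega^2)$, which gives $r'$ and
$z_0=r+yr'$. One more differentiation gives
$dz_0/d\omega=-2\omega Q\ell^{-3}(\omega^2-1)^{-2}<0$, and hence $\tau_0'$. At
$y=0$ we have $z_c=r<n/m$, and \eqref{e-curve} becomes
$(n-mz_c)^2=4Az_c(1+z_c)$. This proves (b).

For (c), \eqref{e-curve} and \eqref{e-y} give
\begin{equation}\label{e-six}
\begin{aligned}
N(M+n)-X_0-y&=\frac{n\beta_-^2}{4\ell},&
M(N+n)-X_0-y&=\frac{n\beta_+^2}{4\ell},\\
N(N+n)-X_0&=\frac{L\alpha_-^2}{4\omega\ell},&
M(M+n)-X_0&=\frac{L\alpha_+^2}{4\omega\ell},\\
A-y&=\frac{nL(\omega-1)^2}{4\omega},& B-y&=\frac{nL(\omega+1)^2}{4\omega}.
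\end{aligned}
\end{equation}
Differentiate \eqref{e-I} using $d\Lambda(c,v)=v\,d\log(c-v)-dv$. The terms $dv$
cancel, and \eqref{e-six} and \eqref{e-z0} leave
\[
dI=X_0\,d\log\frac{re^{-\tau_0}}{1+r}+y\,d\log\frac{1+z_0}{1+r}
=(yz_0-X_0)\,d\tau_0,
\]
where the terms in $dr$ cancel because $X_0=ry$. As $t\to1$ we have
$\omega\to1$, $\ell\to m$, $\alpha_-,\beta_-\to2N$, $\alpha_+,\beta_+\to2M$ and
$1-q\sim m^2u/(2A)$. Inserting these into \eqref{e-six} and \eqref{e-I} and
collecting logarithms, we find $I+A\log(1-q)\to-S$, with $S$ as in \eqref{e-S}.
So $Pe^I\to\kappa$ by \eqref{e-sum}.

Finally, the formula for $4\omega y$ gives
$\ell Q-4b^2\omega^2y=\ell^4-b^2\ell^2(\omega^2+1)+b^4\omega^2=\Pi$. Since
$(Q/\ell^3)'=-12b^2\omega^2/\ell^4$,
\[
-J'=\frac1{8y}-\frac{b^2\omega^2}{2\ell Q}=\frac{\Pi}{8y\ell Q}
=\frac1{R\tau_0'}=D_1\tau_0'. \qedhere
\]
\end{proof}

\subsection{Uniform estimates}

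For $0<y<A$ set
\[
\nu=\frac yA,\qquad \nb=1-\nu,\qquad \rho=y\nb,\qquad
W=\frac{\alpha_-\beta_-}{AN\omega},\qquad \eps=\frac{W^2}{\nu^3}.
\]
The function $\eps$ is the small parameter of the problem. The ratios
$\ell/\omega$, $\alpha_-/\omega$, $\beta_-/\omega$ are nondecreasing in $u$. Hence
$W$ and $\eps$ decrease in $y$, and $\eps\ge16/M^2$.

Call a function on $[0,A)$ \emph{regular} if it is a product of powers of nonzero
polynomials in $u$ with nonnegative coefficients, where the number of factors,
the degrees and the exponents are bounded by an absolute constant. Such a
polynomial $p$ satisfies $0\le(u\frac d{du})^jp\le(\deg p)^jp$, and
$(A-y)\frac d{dy}=-\frac{1+u}{2+u}\,u\frac d{du}$. Hence a regular $f$ satisfies
\begin{equation}\label{e-reg}
|f^{(j)}|\lesssim\frac{f}{(A-y)^j},\qquad j=1,2.
\end{equation}
In particular $f(y)=f(0)e^{O(|\log\nb|)}$, and $f(y')\asymp f(y)$ when
$|y'-y|\le\rho/2$. By \eqref{e-pos}, \eqref{e-z0} and \eqref{e-six}, the
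functions
\[
z_0,\quad \tau_0',\quad X_0''=z_0(1+z_0)\tau_0',\quad yD_1,\quad \sigma_0/y^2,
\quad y^3\eps,\quad \ell^3/Q
\]
are regular. By \eqref{e-Pi},
\begin{equation}\label{e-at0}
\tau_0'(0)=\frac2{\sqrt{AB}},\qquad (yD_1)(0)=\frac{\sqrt{AB}}{16}.
\end{equation}

\begin{lem}\label{lem-size}
For $0<y<A$,
\begin{gather}
D_1\asymp\eps\rho^2X_0'',\qquad (A-y)X_0''\lesssim z_0,\qquad
\frac{(b^2+4y)D_1}R\lesssim\nu\eps,\label{e-s1}\\
X_0''\gtrsim X_0''(0)\,\nb^{-3/2},\qquad
yD_1\lesssim\sqrt{AB}\,\bigl(\nb+\sqrt{N_*/M}\bigr),\label{e-s2}\\
\frac{\nu^3AN^2}{\alpha_-\beta_-}\lesssim I\lesssim\frac{1+|\log\nb|}{\eps}.
\label{e-s3}
\end{gather}
\end{lem}

\begin{proof}
Since $y>0$, we have $nLu^2\le4A\omega$, and so
$nu\le2\sqrt A\,\omega\le m\omega$. Also
$\omega^2\ell\le L\omega^3-n\le3\omega^2\ell$. Hence \eqref{e-pos} gives
\[
\alpha_+\asymp\beta_+\asymp\ell\asymp M\omega,\qquad Q\asymp A\omega^2\ell,\qquad
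\alpha_-\beta_-=2N\omega\beta_-+2Nnu+nLu^2\lesssim A\omega^2.
\]
The last bound says $NW\lesssim\omega$. Substituting in \eqref{e-z0} and the
definitions, we obtain
\begin{gather*}
(A-y)\tau_0'\asymp\frac u{NW},\qquad (A-y)X_0''\asymp\frac{N^2}{A\omega u},\qquad
R\asymp\frac{y(A-y)\omega}u,\\
yD_1\asymp\frac{(A-y)N^2W^2}{\omega u},\qquad
(A-y)I'\asymp\frac{\nu^2N}{\omega W}\lesssim\frac{\nu^2}{W^2}.
\end{gather*}
These give the first and third parts of \eqref{e-s1}, since $b^2+4y\le m^2$. The
second part is \eqref{e-reg} for $z_0$. Integrating $I'$ over $[y-\rho/2,y]$ and
over $[0,y]$ gives \eqref{e-s3}; for the upper bound we use that $W$ decreases.

Let $u_c,\omega_c$ be the values of $u,\omega$ at $y=0$. Then
$\omega u/(\omega_cu_c)\le(u/u_c)(\omega_c/\omega)^{1/2}=\nb^{1/2}$, which gives
the first part of \eqref{e-s2}. Next,
$yD_1\asymp nLA^{-2}\,u(\alpha_-/\omega)^2(\beta_-/\omega)^2$ and
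$u\beta_-/\omega=2Nu/\omega+4A\nb/n$. By the monotonicity of $\alpha_-/\omega$
and $\beta_-/\omega$,
\[
\frac{yD_1}{\sqrt{AB}}\lesssim
\frac{u\beta_-/\omega}{(u\beta_-/\omega)|_{u=u_c}}\le\nb+\frac{nu}{2M\omega}.
\]
It remains to note that $nu/\omega\le\min(n,2\sqrt A)\le2\sqrt{MN_*}$.
\end{proof}

\subsection{The edge scaling}

Define
\[
y_*=\Bigl(\frac{AB}{z_c(1+z_c)}\Bigr)^{1/3},\qquad D_*=\frac{\sqrt{AB}}{y_*},
\qquad h=\frac{y_*}A,\qquad \lambda=\frac{D_*}{y_*z_c},
\]
and introduce scaled variables $v$ and $\eta$ by
\[
y=y_*v,\qquad z=z_c(1+\lambda\eta).
\]
Thus $\nu=hv$. By \eqref{e-at0}, $X_0''(0)=2D_*/y_*^2$ and
$\tau_0'(0)=2/(D_*y_*)$.

\begin{lem}\label{lem-edge}
We have $h\asymp N_*^{-2/3}$ and $\lambda\lesssim h$. The quantity $x$ increases
with $z$, and $x=\eta\,e^{O(|\log(z/z_c)|)}$. If $z=z_0(y)$ with $0<y\le A/2$,
then $\eps\asymp v^{-3}$, $\log\cB=O(hv)$, and each of $\eta$, $x$, $\xi$ equals
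$2v\,e^{O(hv)}$.
\end{lem}

\begin{proof}
Let $\mu_z=d\mu/dz=m+\sqrt A(1+t^2)/t$. We have
$M+\mu=(\sqrt M+t\sqrt N)^2/(1-t^2)$, and similarly for $N+\mu$. Hence
\[
z(1+z)\mu_z^2=(M+\mu)(N+\mu),\qquad s^3=\sqrt{z(1+z)/A}\,(M+\mu)(N+\mu).
\]
At $z=z_c$ these give $h^3=(\mu_z/A)^2$ and $\mu_z/s=y_*/D_*$. Let $t_c$
correspond to $z_c$. If $t_c\ge\frac12\sqrt{N/M}$, then $\mu_z\asymp M$ and
$n=\mu\gtrsim N$. Otherwise $n\asymp t_c\sqrt A\le N$ and $\mu_z\asymp A/n$. In
both cases $h^3\asymp N_*^{-2}$. Also
$\lambda=y_*X_0''(0)/(2z_c)\lesssim h$ by \eqref{e-s1}.

The functions $\mu$ and $s$ increase with $z$, and so does
\begin{equation}\label{e-ratio}
\Bigl(\frac\mu s\Bigr)^3=\sqrt A\,(mt+2\sqrt A)\,\frac\mu{M+\mu}\,\frac\mu{N+\mu}
\asymp At^2\bigl(1+t\sqrt{M/N}\bigr).
\end{equation}
Hence $x=-(n-\mu)/s=(1-n/\mu)\mu/s$ increases on both sides of $z_c$. The
derivatives of $\log s$ and $\log\mu_z$ with respect to $\log z$ are bounded.
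Since $x=s^{-1}\int_{z_c}^z\mu_z$, the relation between $x$ and $\eta$ follows.

Let $y\le A/2$. Regularity gives $z=z_ce^{O(hv)}$, $\eta=2ve^{O(hv)}$ and
$I=\frac23v^3e^{O(hv)}$. With \eqref{e-s1} it also gives $\eps\asymp v^{-3}$. At
$y=0$, \eqref{e-six} and \eqref{e-Pi} yield $Q=\Pi/\ell=16AB\omega\ell/(nL)$,
while $y_*^3=AB\ell^2/(nL\omega)$. Hence $\cB\to1$ as $y\to0$, and
$\log\cB=O(hv)$ because $\ell^3/Q$ is regular.
\end{proof}

\section{The $D$-function}\label{sec-D}

\begin{prop}\label{prop-D}
We have $\sigma''>0$ on $(0,\infty)$. Thus $X$ is a smooth function of
$y=Y\in(0,A)$, with $X'=z$ and $X''>0$. The function $D=X_0-X$ is positive on
$(0,A)$, tends to $0$ at both ends, and satisfies
\begin{equation}\label{e-D}
1-\frac{D''}{X_0''}=\Bigl(1-\frac{D'}{z_0}\Bigr)\Bigl(1-\frac{D'}{1+z_0}\Bigr)
\Bigl(1+\frac{(b^2+4y)D}R\Bigr)^{-1/2}\Bigl(\frac{D_1}D\Bigr)^{1/2}.
\end{equation}
The left side and every factor on the right are positive.
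\end{prop}

\begin{proof}
At first regard $D=X_0(Y)-X$ as a function of $z$. Then $D\to0$ as $z\to0$, and
\[
\frac{dD}{dz}=k\sigma'',\qquad k(z):=z_0(Y(z))-z.
\]
For small $z$ we have $k>0$, $\sigma''>0$ and $D>0$. Suppose that $\sigma''$ has
a first zero $z_1>0$. On $(0,z_1)$ we have $H>0$, so $D$ stays positive by
Proposition \ref{prop-X0}(a). At $z_1$ we have $0<Y<A$, $R>0$ and $H=0$, so
$D(z_1)=0$. This forces $k(z_1)\le0$. Since $dk/dz=-1$ at $z_1$, we have $k<0$
just to the right of $z_1$.

If $\sigma''>0$ there, then $D$ is small and negative, and $H<0$, which is
impossible. So $\sigma''<0$ up to its next zero $z_2$, which is finite because
$Y\to A$. On $(z_1,z_2)$, $Y$ decreases, so $k<0$ and $D$ increases. Thus
$D(z_2)>0$, while $H=0$ at $z_2$. By Proposition \ref{prop-X0}(a) and $Y\ge0$,
this requires $Y(z_2)=0$. But then $D(z_2)=-X(z_2)\le0$, a contradiction.

Hence $\sigma''>0$ and $D>0$ for all $z$. The boundary values follow from Lemma
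\ref{lem-apriori}. Since $X''=1/\sigma''$, equation \eqref{e-ode} reads
$X''=X'(1+X')H^{-1/2}$. Dividing by $X_0''=z_0(1+z_0)(RD_1)^{-1/2}$ gives
\eqref{e-D}.
\end{proof}

It follows that $\sigma(z)=\max_{0\le y'\le A}(zy'-X(y'))$. For $0<y<A$ set
$\Delta(y)=\sigma(z_0(y))-\sigma_0(y)$. Then
\begin{equation}\label{e-Delta}
\Delta(y)=\max_{0\le y'\le A}
\Bigl\{D(y')-\bigl[X_0(y')-X_0(y)-z_0(y)(y'-y)\bigr]\Bigr\},
\end{equation}
and the function in braces is concave in $y'$. In particular
$0<\Delta\le\max D$.

Take $z=z_0(y)$. By Proposition \ref{prop-X0}(c),
$(\log P+I)'=-\Delta\tau_0'<0$. So $Pe^I$ decreases from $P(z_c)\le1$ to
$\kappa$ as $y$ goes from $0$ to $A$. This proves \eqref{e-two}, and also
\begin{equation}\label{e-total}
\int_0^A\Delta\tau_0'\le-\log\kappa,\qquad P(z_c)\ge\kappa.
\end{equation}
With Proposition \ref{prop-X0}(d) we obtain the exact formula
\begin{equation}\label{e-E}
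\log P=-I+J+\log\kappa+E,\qquad E(y):=\int_y^A(\Delta-D_1)\tau_0'.
\end{equation}
It remains to estimate $E$.

\section{ODE analysis}\label{sec-ode}

We repeatedly use the following fact. If $D-\widetilde D$ has an interior maximum
at a point, then $D'=\widetilde D'$ and $D''\le\widetilde D''$ there, and
\eqref{e-D} gives an upper bound for $D$ at that point. At a minimum it gives a
lower bound.

\subsection{Away from the edge}

\begin{lem}\label{lem-crude}
$D\lesssim D_*\sqrt v$ on $(0,A)$.
\end{lem}

\begin{proof}
Let $K\ge1$, and suppose that $D-KD_*\sqrt v$ has a positive maximum. It is
interior, and there $D'>0$ and $-D''\ge D_*/(4y_*^2v^{3/2})$. By \eqref{e-D},
$D\le D_1(1-D''/X_0'')^{-2}$, and $D_1\lesssim D_*/v$ by \eqref{e-s2}. If
$y\le A/2$, then $X_0''\asymp D_*/y_*^2$, so $D\lesssim D_*\min(v^{-1},v^2)$. If
$y>A/2$, then $v\gtrsim1$ and $D\lesssim D_*/v$. In both cases
$D\le CD_*\sqrt v$ with $C$ independent of $K$. This is a contradiction for
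$K\ge C$.
\end{proof}

\begin{lem}\label{lem-barrier}
There is an absolute constant $\delta_0>0$ with the following property. Suppose
that $\eps\le\delta_0$ and $\eps D\le\delta_0D_1$ at a point $y_1\in(0,A)$, and
put $K=\delta_0/\eps(y_1)^2$. Then
\[
|D-D_1|+|\Delta-D_1|\lesssim K\eps D_1\qquad\text{whenever }y-\rho/2\ge y_1.
\]
\end{lem}

\begin{proof}
Let $D_\pm=D_1(1\pm K\eps)$. Then $D_-\le0<D\le D_+$ at $y_1$, and $D$ and
$D_\pm$ tend to $0$ at $A$. On $[y_1,A)$ we have $K\ge1/\delta_0$,
$\eps\le\delta_0$ and $K\eps^2\le\delta_0$. So by \eqref{e-reg} and \eqref{e-s1},
\[
\frac{|D_\pm''|}{X_0''}+\frac{|D_\pm'|}{z_0}+\frac{(b^2+4y)D_1}R
\lesssim\eps(1+K\eps)\le2\delta_0\min(1,K\eps).
\]
At a positive maximum of $D-D_+$, \eqref{e-D} gives $D/D_1\le1+C\delta_0K\eps$.
At a positive maximum of $D_--D$ we have $D<D_1$, and \eqref{e-D} gives
$D/D_1\ge1-C\delta_0K\eps$. Both are impossible if $\delta_0$ is small. Hence
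$|D-D_1|\le K\eps D_1$ on $[y_1,A)$.

By \eqref{e-Delta}, $\Delta\ge D$. For the upper bound put $y'=y+\theta\rho$ with
$|\theta|\le\frac12$. By regularity and \eqref{e-s1}, the function in braces in
\eqref{e-Delta} is at most
\[
D_1\bigl(1+C|\theta|+CK\eps-c\,\theta^2/\eps\bigr),
\]
where $D_1$ and $\eps$ are evaluated at $y$. This is negative at
$\theta=\pm\frac12$ if $\delta_0$ is small, because $K\eps\le\delta_0/\eps$. The
function in braces is concave and is positive at $\theta=0$, so its maximum is
attained in $|\theta|<\frac12$. That maximum is at most $D_1(1+CK\eps+C\eps)$.
\end{proof}

\begin{prop}\label{prop-outer}
There are absolute constants $h_0,v_1,M_0>0$ and $\nu_1\in(\frac12,1)$, with
$h_0v_1\le\frac14$, such that
\begin{equation}\label{e-outer}
|D-D_1|+|\Delta-D_1|\lesssim\eps D_1
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $h\le h_0$ and $v\ge v_1$;
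\item[(ii)] $h>h_0$, $M\ge M_0$ and $\nu\ge\nu_1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $y\le A/2$ we have $\eps\asymp v^{-3}$, and
$\eps D/D_1\lesssim v^{-3/2}$ by Lemma \ref{lem-crude}. Take $v_1$ large and
$h_0=1/(4v_1)$. Then Lemma \ref{lem-barrier} applies at $y_1=v_1y_*/2$, with
$K\lesssim1$.

(ii) Now $h\asymp1$, $N_*\lesssim1$, $D\lesssim D_*$ and
\[
D_*/A\asymp AX_0''(0)=2z_c(1+z_c)\sqrt{A/B}.
\]
From $z_c\le n/M$ and $B\ge n(N+n)$ we get $z_c^2A/B\le N_*/M$. Together with
\eqref{e-s1} and \eqref{e-s2}, this gives
\begin{equation}\label{e-zlow}
1+z_0\gtrsim\frac{D_*}AM^{1/2},\qquad z_0\gtrsim\frac{D_*}A\nb^{-1/2}
\end{equation}
for every $M$.

Take $K_1$ so large that $D\le K_1D_*\nb^{3/4}$ at $y=A/2$, and let
$M\ge K_1^4$. Suppose that $D-K_1D_*\nb^{3/4}$ has a positive maximum on
$[A/2,A]$. At that point
\[
p:=-D'=\frac{3K_1D_*}{4A}\nb^{-1/4},\qquad
-\frac{D''}{X_0''}\ge\frac p{4(A-y)X_0''}\gtrsim\frac p{z_0}.
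\]
The geometric mean of the bounds \eqref{e-zlow} gives
$p/(1+z_0)\lesssim K_1M^{-1/4}\le1$. Hence \eqref{e-D} and \eqref{e-s2} give
$D\lesssim D_1\lesssim D_*(\nb+M^{-1/2})$ at that point, with constants
independent of $K_1$. If $K_1$ is a large absolute constant, the maximum is
therefore $O(D_*M^{-1/2})$. Thus $D+D_1\lesssim D_*(\nb^{3/4}+M^{-1/2})$ on
$[A/2,A)$. On this interval $D_1/\eps\asymp\rho^2X_0''\gtrsim D_*\nb^{1/2}$, so
\[
\eps+\eps D/D_1\lesssim\nb^{1/4}+(M\nb)^{-1/2}.
\]
Choose $y_1$ so that $\nb$ is a small absolute constant, and then choose $M_0$
large. Lemma \ref{lem-barrier} applies at $y_1$. Since $\eps(A/2)\asymp1$,
regularity gives $\eps(y_1)\gtrsim1$, and so $K\lesssim1$. As
$y-\rho/2\ge A\nu^2$, we may take $\nu_1=\sqrt{y_1/A}$.
\end{proof}

\subsection{Near the edge}

We recall some facts from \cite{HM,TW,DZ}. The Hastings--McLeod solution of
$\phi''(\eta)=\eta\phi+2\phi^3$ satisfies $\phi>0>\phi'$ on $\mathbb R$. As
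$\eta\to+\infty$ we have $\phi(\eta)\sim\Ai(\eta)$, $\phi'(\eta)\sim\Ai'(\eta)$ and
\[
\phi(-\eta)=\sqrt{\eta/2}\,\bigl(1+O(\eta^{-3})\bigr),\qquad
\phi'(-\eta)=-(8\eta)^{-1/2}\bigl(1+O(\eta^{-3})\bigr).
\]
Moreover
\[
U(\eta):=\frac{F'(-\eta)}{F(-\eta)}=\phi'(-\eta)^2+\eta\phi(-\eta)^2-\phi(-\eta)^4.
\]
Hence $U_1(\eta):=U(\eta)-\frac{\eta^2}4-\frac1{8\eta}=O(\eta^{-4})$ as
$\eta\to\infty$. By \eqref{e-Ftail},
\begin{equation}\label{e-FU}
\log F(-\xi)=-\frac{\xi^3}{12}-\frac18\log\xi+c_F+\int_\xi^\infty U_1.
\end{equation}

Define $d_F$ on $(0,\infty)$ by $d_F(v)=\phi'(-\eta)^2$, where
$v=\phi(-\eta)^2$. In this subsection primes on functions of $v$ denote $d/dv$.
The equation for $\phi$ gives $d_F'=2v-\eta$, and therefore
\begin{equation}\label{e-dF}
1-\frac{d_F''}2=f:=(16vd_F)^{-1/2},\qquad
U(\eta)=\max_{v\ge0}\bigl(\eta v-v^2+d_F(v)\bigr).
\end{equation}
By the asymptotics of $\phi$, for $v\ge1$,
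\begin{equation}\label{e-large}
d_F=\frac1{16v}+O(v^{-4}),\qquad d_F'=O(v^{-2}),\qquad d_F''=O(v^{-3}).
\end{equation}
As $v\to0$, both $d_F/v$ and $d_F'$ are asymptotic to
$-\eta\asymp|\log v|^{2/3}$. So for $v\le V$, with constants depending on $V$,
\begin{equation}\label{e-small}
d_F\le C_Vv^{3/4},\qquad -C_V\le d_F'\le C_Vv^{-1/4},\qquad f+|d_F''|\le C_V/v.
\end{equation}

For $0<v\le1/(2h)$ put
\[
d=\frac D{D_*},\qquad a=\frac{X_0''(y)}{X_0''(0)},\qquad g=\frac{16vD_1}{D_*}.
\]
By regularity and \eqref{e-at0}, $a$ and $g$ are $e^{O(hv)}$, $g'=O(h)$ and
$g''=O(h^2)$. Equation \eqref{e-D} becomes
\begin{equation}\label{e-d}
1-\frac{d''}{2a}=\Theta:=\Gamma f\Bigl(\frac{gd_F}d\Bigr)^{1/2},\qquad
\Gamma=\frac{(1-\lambda_1d')(1-\lambda_2d')}{(1+\lambda_3d/v)^{1/2}}.
\end{equation}
Here the factors of $\Gamma$ are positive, and $0\le\lambda_j(v)\lesssim h$ by
Lemma \ref{lem-edge} and \eqref{e-s1}.

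\begin{lem}\label{lem-inner}
If $h$ is smaller than an absolute constant, then
\[
|d-gd_F|\lesssim h\min(v^{3/4},v^{-3}),\qquad 0<v\le1/(2h).
\]
\end{lem}

\begin{proof}
We choose a large $V$, then a large $K$, and then take $h\le\min(h_0,1/K)$. Let
$\psi=v^{3/4}(v+14V)^{-15/4}$. For $v\le V$ the function $v\psi'/\psi$ decreases
and lies in $[\frac12,\frac34]$, so $\psi'>0$ and
$-\psi''\ge\frac3{16}\psi/v^2\ge c_Vv^{-5/4}$. For $v\ge V$ we have
$\psi\asymp v^{-3}$ and $|\psi^{(j)}|\lesssim v^{-3-j}$, $j=1,2$, with constants
independent of $V$.

We claim that $\pm(d-gd_F)-Kh\psi\le0$ for both signs. This function tends to $0$
as $v\to0$. It is negative at $v=1/(2h)$ for large $K$, because there
$d-gd_F=O(v^{-4})$ by \eqref{e-outer} and \eqref{e-large}. Suppose that it has a
positive maximum. At that point $d'=(gd_F)'\pm Kh\psi'$ and
$\pm d''\le\pm(gd_F)''+Kh\psi''$. So \eqref{e-dF} and \eqref{e-d} give
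\begin{equation}\label{e-touch}
\pm(\Theta-f)\ge-\frac{Kh\psi''}{2a}-Ch\bigl(v|d_F''|+|d_F'|+hd_F\bigr).
\end{equation}

First let $v\ge V$. Then $f\asymp1$ and $d'=O(v^{-2})$, and for the lower sign
$d\lesssim1/v$. Hence $\pm(\Gamma-1)\le Chv^{-2}$. Also
$\pm(d/(gd_F)-1)\ge cKhv^{-2}$ and $Khv^{-2}\le1$. For large $K$ the left side of
\eqref{e-touch} is therefore at most $(C-cK)hv^{-2}$. The right side is at least
$-(C+CKV^{-3})hv^{-2}$. This is impossible if $V$ and $K$ are large.

Now let $v\le V$. By \eqref{e-small}, the right side of \eqref{e-touch} is at least
$(c_VK-C_V)hv^{-5/4}$. For the upper sign, $d>gd_F$ and $d'\ge(gd_F)'\ge-C_V$, so
$\Theta\le(1+C_Vh)f$. For the lower sign, $d<gd_F$ and
$d'\le(gd_F)'\le C_Vv^{-1/4}$, so $\Theta\ge(1-C_Vhv^{-1/4})f$. In both cases the
left side of \eqref{e-touch} is at most $C_Vhv^{-5/4}$. This is impossible for
large $K$.
\end{proof}

We now transform back to $\sigma$.

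\begin{prop}\label{prop-inner}
There are absolute constants $v_2\ge2$ and $h_1>0$ such that the following hold
for $h\le h_1$.
\begin{itemize}
\item[(i)] $(\Delta-D_1)/D_*=U_1(2v)+O(hv^{-3})$ for $v_2\le v\le1/(4h)$.
\item[(ii)] For $-1/(2\lambda)\le\eta\le3v_2$ we have
$\log P=\log F(-\eta)+O(h)$. At $\eta=-1/(2\lambda)$, that is, at $z=z_c/2$, both
logarithms are $O(h)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{e-Delta} and \eqref{e-dF},
\[
\frac\Delta{D_*}=\max_\theta\bigl(d(v+\theta)-\chi(\theta)\bigr),\qquad
U(2v)-v^2=\max_\theta\bigl(d_F(v+\theta)-\theta^2\bigr),
\]
where $\chi(\theta)=\theta^2e^{O(hv)}$ for $|\theta|\le v/2$. Both functions of
$\theta$ are concave. For $|\theta|\le v/2$, Lemma \ref{lem-inner} and
\eqref{e-large} give $d(v+\theta)-d(v)=O(v^{-4}+v^{-2}|\theta|)$, and the same
holds for $d_F$. So for a large $C$, both functions are smaller at
$\theta=\pm Cv^{-2}$ than at $\theta=0$; we choose $v_2$ so that
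$Cv_2^{-2}\le v_2/2$. Both maxima are then attained in $|\theta|\le Cv^{-2}$. In
that range
\[
\chi(\theta)=\theta^2+O(hv^{-3}),\qquad
d(v+\theta)=d_F(v+\theta)+\frac{g(v)-1}{16v}+O(hv^{-3}).
\]
Since $D_1/D_*=g(v)/(16v)$, (i) follows.

(ii) Let $\eta\le3v_2$. The number $\sigma(z)/D_*$ is the maximum of the concave
function $(zy-X(y))/D_*$ of $v$. For bounded $v$, Lemma \ref{lem-inner} shows that
this function is
\[
\eta v-v^2+d_F(v)+O(hv^{3/4}).
\]
Both it and $\eta v-v^2+d_F$ vanish at $v=0$ and are negative at a large absolute
value of $v$. Up to that value both are at most $\eta v+Cv^{3/4}$. Their
maximizers are therefore $O((1+|\eta|)^{-4})$, and
\begin{equation}\label{e-sigU}
U(\eta)\lesssim(1+|\eta|)^{-3},\qquad
\frac{\sigma(z)}{D_*}=U(\eta)+O\bigl(h(1+|\eta|)^{-3}\bigr).
\end{equation}
For $-1/(2\lambda)\le\eta\le3v_2$ we have
\[
D_*\,d\tau=\frac{z_c(1+z_c)}{z(1+z)}\,d\eta=\bigl(1+O(h|\eta|)\bigr)\,d\eta.
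\]
Integrating \eqref{e-sigU}, we see that $\log P-\log F(-\eta)$ varies by $O(h)$ on
this interval. At its left end $\log F(-\eta)=O(\lambda^2)$.

It remains to bound $\log P(z_c/2)$. Let $z\le z_c/2$ and $p=X/Y$. Then
$0\le p\le z$ by Lemma \ref{lem-apriori}, and $\mu(p)\le n/\sqrt2$ because
$\mu(z)/\sqrt z$ increases. Hence
\[
\Bigl(\frac{dY}{d\tau}\Bigr)^2=H\ge Y^2\bigl((n-mp)^2-4Ap(1+p)\bigr)
\ge Y^2\bigl(n-\mu(p)\bigr)^2\ge c^2n^2Y^2.
\]
Since $\sigma_\tau=z(1+z)Y$, it follows that $\sigma_{\tau\tau}\ge cn\sigma_\tau$.
Two integrations from $\tau=-\infty$ give $-\log P\le\sigma/(cn)$. Finally
$D_*\lambda=1+z_c\le2n$, so \eqref{e-sigU} gives
$-\log P(z_c/2)\lesssim D_*\lambda^3/n\lesssim h^2$.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{thm2}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We proved \eqref{e-two} in Section \ref{sec-D}. By \eqref{e-E}, we must show that
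$|E|\lesssim1/I$ when $I\ge1$. Put $y_2=v_1y_*$ if $h\le h_0$. If $h>h_0$, put
$y_2=\nu_1A$ for $M\ge M_0$, and $y_2=A/2$ for $M<M_0$.

Let $y\ge y_2$. In the first two cases, \eqref{e-outer}, Proposition
\ref{prop-X0}(d) and \eqref{e-s3} give
\[
|E(y)|\lesssim W(y)^2\int_\nu^1\frac{d\nu'}{\nu'^4}\le\nb\,\eps\lesssim\frac1I.
\]
In the third case $A\lesssim1$, $\eps\gtrsim1$ and $\Delta+D_1\lesssim D_*$. By
\eqref{e-zlow}, $-\tau_0\le1/z_0\lesssim\nb^{1/2}/D_*$. Hence
$|E|\lesssim\nb^{1/2}\lesssim1/I$, again by \eqref{e-s3}.

In all three cases $y_2\asymp y_*$, and $\eps\asymp1$, $\nb\asymp1$ at $y_2$. So
$I(y_2)$ and $E(y_2)$ are $O(1)$. Now let $y<y_2$ and $I(y)\ge1$. Then
$I\asymp1$, and $y\asymp y_*$ by Lemma \ref{lem-edge}. It suffices to show that
$D_1\tau_0'$ and $\Delta\tau_0'$ have bounded integrals over $[y,y_2]$. For the
first use $D_1\tau_0'\le1/(8y)$. For the second use \eqref{e-total} if $h>h_0$. If
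$h\le h_0$, then on $[y,y_2]$ we have $\tau_0'\asymp1/(D_*y_*)$ and
\[
\Delta\le\sigma(z_0(y_2))=\sigma_0(y_2)+\Delta(y_2)\lesssim D_*. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Recall that $h\asymp N_*^{-2/3}$. Let $n<\mu$. By \eqref{e-J} and
\eqref{e-kappa},
\begin{equation}\label{e-logB}
\log\cB=J+\log\kappa+\tfrac18\log\xi-c_F+O(h^3).
\end{equation}
With \eqref{e-E} and \eqref{e-FU}, this gives
\begin{equation}\label{e-diff}
\log P-\log F(-\xi)-\log\cB=E-\int_\xi^\infty U_1+O(h^3).
\end{equation}

Suppose first that $h$ is smaller than a suitable absolute constant. If
$y\ge A/4$, then $I\gtrsim h^{-3}$, and the right side of \eqref{e-diff} is
$O(h^3)$ by Theorem \ref{thm2}. If $v_2\le v\le1/(4h)$, we use Proposition
\ref{prop-inner}(i) and $D_*\tau_0'\,dy=2(1+O(hv))\,dv$ to get
\[
E=2\int_v^{1/(4h)}U_1(2v')\,dv'+O(hv^{-2})+E(A/4)
=\int_{2v}^\infty U_1+O(hv^{-2}).
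\]
Since $\xi=2ve^{O(hv)}$, the right side of \eqref{e-diff} is then $O(h\xi^{-2})$.
If $v\le v_2$, then $\eta-\xi$ and $\log\cB$ are $O(h)$ by Lemma \ref{lem-edge},
and Proposition \ref{prop-inner}(ii) applies. This proves \eqref{e-main} for small
$h$.

Next let $n\ge\mu$, with $h$ still small. For $z_c/2\le z\le z_c$, Lemma
\ref{lem-edge} gives $x,\eta\le0$, $|x|\asymp|\eta|$ and $x-\eta=O(h\eta^2)$. By
\eqref{e-sigU}, $\log F(-x)-\log F(-\eta)=O(h)$, and Proposition
\ref{prop-inner}(ii) gives the claim. For $z<z_c/2$, both $\log P$ and
$\log F(-x)$ lie between their values at $z_c/2$ and $0$, so both are $O(h)$.

Finally let $h\gtrsim1$, so that the errors to be proved are $O(1)$. If $n\ge\mu$,
then $P\ge\kappa\gtrsim1$ by \eqref{e-total}, and $F(-x)\ge F(0)$. If $n<\mu$,
then $\log P=-I+O(1)$ by \eqref{e-two}, and
$\log F(-\xi)=-I-\frac18\log(1+\xi)+O(1)$. It remains to see that
$\log\cB=\frac18\log(1+\xi)+O(1)$. For $y\le A/2$ this follows from Lemma
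\ref{lem-edge}. For $y>A/2$ it follows from \eqref{e-logB}, since then
$\xi\gtrsim1$ and $0\le J\le\frac18\log2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mod}]
The case $x\le0$ is part of Theorem \ref{mainthm}. By Lemma \ref{lem-edge}, $x$
increases with $y$ and is of order $1/h$ at $y=A/2$. So $0<x\le\delta N_*^{2/3}$
implies $y\le A/2$ if $\delta$ is small. Then $\log\cB=O(hx)$, $\xi\asymp x$ and
$\xi-x=O(hx^2)$. Now use \eqref{e-main}, the bound $U(\eta)\lesssim1+\eta^2$, and
\eqref{e-Ftail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tail}]
Rounding $\mu-xs$ down to an integer $n$ can only increase $x$. So we may assume
that $x=(\mu-n)/s$ with $0\le n<\mu$.

For $M=N$ we have $\omega=1/t$, and \eqref{e-I} and \eqref{e-six} give
\[
I=\frac{n^2}2\log\frac tn-\frac{(2N+n)^2}2\log(2N+n)+N^2\log\frac{2N}{1-t}
+(N+n)^2\log\frac{2(N+n)}{1+t}.
\]
The bound $P\le e^{-I}$ also holds for $n=0$, where both sides equal
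$(1-t^2)^{N^2}$. As a function of real $n$, $I$ vanishes with its first two
derivatives at $n=\mu=2Nt/(1-t)$. For $0<n\le\mu$,
\[
-\frac{\partial^3I}{\partial n^3}=\frac{2N^2}{n(N+n)(2N+n)}
\ge\frac{(1-t)^3}{2Nt(1+t)}=\frac1{2s^3}.
\]
Hence $I\ge x^3/12$, which proves \eqref{e-square}.

We turn to \eqref{e-rect}. If $n\ge1$ and $y\le A/2$, then $I\asymp x^3$ by Lemma
\ref{lem-edge}, and \eqref{e-two} applies. In the other cases we claim that
\begin{equation}\label{e-far}
-\log P\gtrsim At^2(1-n/\mu)^2.
\end{equation}
For $n=0$ this is clear from $P=(1-t^2)^A$. Let $n\ge1$ and $y>A/2$. By
\eqref{e-z0}, $r'$ increases with $y$, so $z-z_c=yr'+r-r(0)\le2yr'$. As $\mu(z)/z$
decreases,
\[
1-\frac n\mu\le1-\frac{z_c}z\le\frac{8y\omega^2}{\alpha_+\alpha_-}
\le\frac{4N\omega}{\alpha_-}.
\]
Also $t^2\asymp\alpha_-/(\omega^2\beta_-)$. So the right side of \eqref{e-far} is
$O(AN^2/(\alpha_-\beta_-))$, and \eqref{e-far} follows from \eqref{e-s3} and
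\eqref{e-two}.

By \eqref{e-ratio}, $At^2\asymp(\mu/s)^3$ if $t^2M\le N$, and
$At^2\asymp(\mu/s)^2N^{2/3}$ otherwise. Since $x=(1-n/\mu)\mu/s$, \eqref{e-far}
implies \eqref{e-rect}.
\end{proof}

\end{document}
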